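# Generic validity and sharp limits of the charge rule for vortex solitons in discrete-symmetry media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which topological charges a vortex soliton of the nonlinear Schrödinger equation can robustly carry on the axis of a medium with $n$-fold rotational symmetry. Symmetry fixes this charge only modulo $n$. We prove that, after a generic perturbation of an arbitrarily small core, it equals the angular pseudo-momentum $m$ for all solitons at once, at any power. Mirror symmetry changes the answer: isolated solitons of charge $m-n$ then occur in an open set of media. For media with any number of adjustable parameters we give the exact list of charges that can survive perturbation. We also show that, in a generic smooth medium, the off-axis singularities have at most unit charge, and are finite in number if the potential is localized. Analytical examples show that the bounds on the central charge are attained.

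## I. Introduction

Phase singularities are the zeros of a complex wave around which its phase winds [1]. They appear in superfluids, superconductors, condensates and light beams. In nonlinear optics they form the cores of vortex solitons [2].

In a medium with discrete rotational symmetry of order $n$, these solitons are called discrete vortices (DVs). They have been predicted in optical lattices and photonic crystal fibers [3,4], and observed in the former [5]. A DV is labeled by its angular pseudo-momentum $m$, with $0<|m|<n/2$ [6,7]. The vorticity cutoff, or charge rule, identifies $m$ with the charge of a DV that has a single singularity [8,9]. García-March *et al.* [10] extended the rule to all DVs. They argued that the field always behaves as $r^{|m|}e^{im\theta}$ near the axis, so that any additional winding must come from rings of off-axis singularities. The rule remains the standard constraint in current work [11].

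The argument of Ref. [10] identifies the lowest angular harmonic allowed by symmetry, but it does not show that the coefficient of this harmonic is nonzero. That coefficient depends on the whole solution, and it can vanish. Related results do not decide when it does. The nodal theorems of Helffer *et al.* [12] concern linear ground states with dihedral symmetry. Axial charges beyond the cutoff are known for freely diffracting beams, which are not stationary [13]. Zhang and Lu [14] count the conditions needed for high charges of polarization singularities in momentum space.

Here we find the sense in which the rule is true, and its exact limits. Theorem 1 gives the dimension of the set of DVs with each central charge. Theorem 2 describes the off-axis singularities. Theorem 3 shows that the resulting bounds on the central charge are sharp, and that the unconditional rule fails in an open set of mirror-symmetric media.

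We use the transversality method of Smale and Uhlenbeck [15,16], applied to nonlinear problems in Refs. [17,18]. The obstacle here is that a real, symmetric change of the medium tests only one real component of a complex field. The main new step, Lemma 2, recovers the missing information from the rotation of the phase around the axis.

## II. Theory

We begin with the definitions. The winding number $\gamma$ along a closed curve is the increment of the phase divided by $2\pi$. The charge of an isolated zero is the winding number along a small circle around it, and $v$ denotes the charge at the origin. Consider

$$-\Delta\psi+N(\mathbf x,|\psi|^2)\psi=\mu\psi,\qquad N(\mathbf x,s)=V(\mathbf x)+g(\mathbf x)s+f(s),\tag{1}$$

where $f$ is a fixed smooth real function with $f(0)=0$. The *medium* $M=(V,g)$ is real, bounded and invariant under a group $\mathcal G=\mathcal C_n$ or $\mathcal C_{nv}$, with $n\ge3$. It is required to be smooth only for $r<2\delta$, with $\delta>0$ arbitrary, so step-index fibers are included.

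Fix $0<m<n/2$; negative $m$ follows by conjugation. A DV is a solution $0\ne\psi\in H^2(\mathbb R^2)$, with $\mu$ outside the essential spectrum of $-\Delta+V$, such that

$$\psi(r,\theta+2\pi/n)=e^{2\pi im/n}\psi(r,\theta).\tag{2}$$

Gap solitons are included. DVs that differ by a constant phase are identified. The operation $T\psi(r,\theta)=\overline{\psi(r,-\theta)}$ preserves (2), and we distinguish three cases:

- **(A)** $\mathcal G=\mathcal C_n$, all DVs;
- **(B)** $\mathcal G=\mathcal C_{nv}$, DVs with $T\psi=\psi$ for a suitable phase;
- **(C)** $\mathcal G=\mathcal C_{nv}$, all other DVs.

A field is called *symmetric* if it satisfies (2) and, in case B, is fixed by $T$.

Put $e_k=r^{|k|}e^{ik\theta}$. The integers congruent to $m$ modulo $n$ have distinct moduli, and in increasing order of modulus they are

$$l_0=m,\quad l_1=m-n,\quad l_2=m+n,\quad l_3=m-2n,\ \dots$$

We use unique continuation [19]: if $\varphi\in H^2_{\rm loc}$ satisfies $|\Delta\varphi|\le C|\varphi|$ on a connected open set and vanishes to infinite order at a point, then $\varphi\equiv0$. It gives the classical local expansion [20] in the following form.

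**Lemma 1.** *Let $\varphi\not\equiv0$ be smooth near the origin, and satisfy (2) and $|\Delta\varphi|\le C|\varphi|$ there. Then $\varphi=c\,e_{l_j}+O(r^{|l_j|+1})$ for some $j$ and some $c\neq0$.*

*Proof.* There is a lowest nonzero Taylor term, of degree $d$. It is harmonic because $\Delta\varphi=O(r^d)$, so it is a combination of $e_d$ and $e_{-d}$. At most one of these satisfies (2). ∎

Let $a_j(\varphi)$ be the Taylor coefficient of $z^{l_j}$ if $l_j>0$, and of $\bar z^{|l_j|}$ if $l_j<0$, where $z=re^{i\theta}$. For a DV,

$$v=l_j\iff a_0=\dots=a_{j-1}=0\ne a_j.\tag{3}$$

The charge rule is thus the assertion $a_0\ne0$.

Let the medium $M_\tau$ depend on $p\ge0$ adjustable parameters $\tau\in\mathbb R^p$. We assume that the dependence is smooth into $L^\infty$, and jointly smooth in $(\tau,\mathbf x)$ for $r<2\delta$.

To perturb the medium, fix $\mathcal G$-invariant pairs $b_i=(U_i,G_i)$ of real test functions on the core $0<r<\delta$. Choose them with dense span among all such pairs, and with $\sum_i\|b_i\|_{C^k}<\infty$ for every $k$. For $\xi$ in the space $X$ of square-summable real sequences, write $M_\tau+\xi$ for $M_\tau+\sum_i\xi_ib_i$.

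A property holds for *generic* $\xi$ if the exceptional set is meagre and also has probability zero whenever the coordinates of a random $\xi\in X$ are independent and have densities. In particular, generic perturbations can be arbitrarily weak.

**Theorem 1.** *For generic $\xi$ and every $j\ge0$, the DVs $(\tau,\mu,\psi)$ of $M_\tau+\xi$ with central charge $l_j$ form a smooth manifold of dimension*

$$p+1-2j\quad\text{in cases A and C},\qquad\quad p+1-j\quad\text{in case B}.\tag{4}$$

*The manifold may be empty, and it is empty if this number is negative. Hence $v\in\{l_0,\dots,l_J\}$, where $J=\lfloor(p+1)/2\rfloor$ for $\mathcal C_n$ and $J=p+1$ for $\mathcal C_{nv}$.*

Take $p=0$. In a generic $\mathcal C_n$ medium, every DV, on every branch and at every $\mu$, satisfies $\psi=a\,r^me^{im\theta}+O(r^{m+1})$ with $a\ne0$. In a generic $\mathcal C_{nv}$ medium, the only exceptions are isolated mirror-symmetric DVs, and their charge is exactly $m-n$. In cases A and B the proof needs only perturbations of $V$.

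To prove the theorem, we use the real pairing $\langle w,\varphi\rangle=\operatorname{Re}\int\bar w\varphi$ and the linearization of (1),

$$L\varphi=(-\Delta+N-\mu)\varphi+2(\partial_sN)\operatorname{Re}(\bar\psi\varphi)\,\psi .$$

This operator is self-adjoint, preserves symmetric fields, and satisfies $L(i\psi)=0$. It is Fredholm of index zero, since it differs from $-\Delta+V-\mu$ by terms that vanish at infinity.

**Lemma 2.** *Let $\psi$ be a DV, and let $\Sigma$ be a finite set of points near which the medium is smooth. Let $w$ be a symmetric distribution, locally square integrable outside $\Sigma$, such that $Lw$ is supported in $\Sigma$ and*

$$\langle w,(U_i+G_i|\psi|^2)\psi\rangle=0\quad\text{for all }i.\tag{5}$$

*Suppose that near the origin $Lw$ represents the functional $\operatorname{Re}\sum_{|l_i|<|v|}\bar c_i\,a_i(\cdot)$. Then all $c_i$ vanish, and $w=ic\psi$ outside $\Sigma$ for some real $c$.*

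*Proof.* Write $\psi=a\,e_v+\cdots$, and put $q=\operatorname{Re}(\bar w\psi)$.

*Step 1: $q$ vanishes in a sector $\{0<r<\epsilon,\ \theta\in I\}$, where $I$ is an open interval.* In cases A and B, $q$ is $\mathcal G$-invariant, so (5) gives $q=0$ in the core.

In case C, let $\check q(r,\theta)=q(r,-\theta)$. Then (5) gives $q+\check q=0$ and $|\psi|^2q+|T\psi|^2\check q=0$. Hence

$$(|T\psi|^2-|\psi|^2)\,q=0$$

in the core. Choose the phase of $\psi$ so that $a$ is real. The difference $D=T\psi-\psi$ of two solutions of (1) is nonzero and satisfies $|\Delta D|\le C|D|$. Its $e_v$ term cancels, so Lemma 1 gives $D=a'e_k+\cdots$ with $a'\ne0$ and $|k|>|v|$. Therefore

$$|T\psi|^2-|\psi|^2=2r^{|k|+|v|}\left[\operatorname{Re}\big(a a'e^{i(k-v)\theta}\big)+O(r)\right].\tag{6}$$

This has no zeros in a suitable sector, and $q=0$ there.

*Step 2: all $c_i$ vanish.* Otherwise let $k=l_i$ have the largest modulus among the indices with $c_i\ne0$. Differentiating the fundamental solution of $-\Delta$, we see that the corresponding term of $Lw$ is $-\Delta E$, where $E$ is homogeneous and

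$$E=\frac{c_i}{4\pi|k|}\,r^{-|k|}e^{ik\theta}\qquad(r>0).$$

Near the origin $Lw\in H^{-|k|-3/2}$, so $w\in H^{1/2-|k|}$ by elliptic regularity. It follows that $\Delta(w-E)\in H^{-|k|-1/2}$ and $w-E\in H^{3/2-|k|}$.

A rescaled test function $\chi(\mathbf x/t)$ has norm $O(t^{5/2-|k|})$ in $H^{|k|-3/2}$. Thus $t^{|k|}w(t\mathbf x)\to E$ in distributions as $t\to0$. Also $t^{-|v|}\psi(t\mathbf x)\to a\,e_v$ with all derivatives. Passing to the limit in $q=0$ gives

$$\operatorname{Re}\big(\bar c_i\,a\,e^{i(v-k)\theta}\big)=0\qquad(\theta\in I).$$

This is impossible, because $k\ne v$.

*Step 3: $w$ is a multiple of $i\psi$.* Now $w$ is smooth near the origin and satisfies $|\Delta w|\le C|w|$. If it does not vanish identically there, Lemma 1 gives $w=a''e_k+\cdots$, and $\operatorname{Re}(\overline{a''}a\,e^{i(v-k)\theta})=0$ on $I$. This forces $k=v$ and $a''=ica$ with $c$ real.

The same reasoning applies to $w-ic\psi$, whose $e_v$ term cancels. Hence $w-ic\psi$ vanishes near the origin. By unique continuation it vanishes outside $\Sigma$. ∎

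We next consider the DVs of all perturbed media together. Regard (1) as an equation for $(\xi,\tau,\mu,\psi)$, given by a smooth map from symmetric $H^2$ fields to symmetric $L^2$ fields. In cases A and C we allow $\mu$ to be complex. This adds no solutions, as one sees by multiplying (1) by $\bar\psi$ and integrating.

Let $\mathcal Z$ be the set of DVs of the case considered, without identifying phases. The condition on $\mu$ and the condition defining case C are open. At fixed $\tau$, the differential of the equation is

$$\mathcal D(\dot\xi,\dot\mu,\varphi)=L\varphi+S\psi,\qquad S=\sum_i\dot\xi_i(U_i+G_i|\psi|^2)-\dot\mu .$$

**Lemma 3.** *The set $\mathcal Z$ is a smooth Banach manifold. Its projection to $X$ is Fredholm, of index $p+2$ in cases A and C and $p+1$ in case B. At each point of $\mathcal Z$, the real and imaginary parts of the quantities in any one of the following lists have linearly independent differentials:*

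1. *$a_i(\psi)$ for $|l_i|<|v|$;*
2. *$\psi(\mathbf x_0)$ and the components of $\nabla\psi(\mathbf x_0)$;*
3. *finitely many derivatives $\frac{d^k}{ds^k}\psi(\Gamma(s))|_{s=0}$, $k=0,1,\dots$, along a regular curve $\Gamma$.*

*Here $\mathbf x_0=\Gamma(0)\ne0$ is a point near which the medium is smooth.*

*In case B the $a_i$ are real, and each counts once. If, in case B, $\mathbf x_0$ lies on a mirror line, we take gradient components along and across the line, and $\Gamma$ is either the line or a curve reversed by the reflection. Each quantity then has a fixed phase up to sign, and also counts once.*

*Proof.* The range of $\mathcal D$ is closed, because it contains that of $L$. A field $w$ orthogonal to it satisfies Lemma 2 with $Lw=0$, so $w=ic\psi$. Then $c=0$: in cases A and C take $\dot\mu=i$, and in case B use $Tw=w$. Thus $\mathcal D$ is onto, and the first two assertions follow from the implicit function theorem.

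Interior elliptic regularity shows that $\psi$, with all its derivatives, depends smoothly on the point of $\mathcal Z$ wherever the medium is smooth. The listed quantities are therefore smooth functions on $\mathcal Z$.

Suppose that a nontrivial real combination of them vanishes on $\ker\mathcal D$. Averaging over the symmetry group, we represent it as $\langle\lambda,\varphi\rangle$, where $\lambda\ne0$ is a symmetric distribution with finite support. A local parametrix gives a symmetric, compactly supported $w_1$ with $Lw_1=\lambda+h$, where $h\in C_c^\infty$.

On $\ker\mathcal D$ we have $L\varphi=-S\psi$. The bounded functional $\langle w_1,S\psi\rangle+\langle h,\varphi\rangle$ therefore vanishes there. Since $\mathcal D$ is onto, this functional equals $-\langle w_2,L\varphi+S\psi\rangle$ for some symmetric $w_2\in L^2$. Hence $w=w_1+w_2$ satisfies $Lw=\lambda$ and (5).

For list 1, this contradicts Lemma 2. For lists 2 and 3, Lemma 2 shows that $\lambda=L(w-ic\psi)$, where $w-ic\psi$ has finite support. The top-order part of $\lambda$ at $\mathbf x_0$ must then contain the Laplacian as a factor. This is impossible, because that part either has order at most one or is a power of a single directional derivative. ∎

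**Lemma 4.** *Let $Y$ be a manifold of dimension $d$, and let $\Phi:\mathcal Z\times Y\to\mathbb R^c$ be smooth. Suppose that its zero set is phase invariant and that its differential is onto at each zero. For generic $\xi$, the zeros over $\xi$ form, modulo phase, a manifold of dimension $p+1+d-c$, which is empty if this number is negative.*

*Proof.* The projection $\pi:\Phi^{-1}(0)\to X$ is Fredholm, with the index of Lemma 3 increased by $d-c$. Its regular fibers are manifolds whose dimension is that index. In cases A and C the free action of the phase removes one dimension.

The critical values of a smooth Fredholm map between separable Banach manifolds form a meagre set [15]. For the statement on probability, note that each point has a neighborhood on which $\pi$ is transverse to all translates of some finite-dimensional coordinate subspace of $X$. By Sard's theorem, the critical values arising from this neighborhood meet each translate in a Lebesgue null set. They form an analytic, hence measurable, set. Fubini's theorem and a countable covering finish the proof. ∎

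*Proof of Theorem 1.* Take $\Phi=(a_0,\dots,a_{j-1})$ and $d=0$. At a zero of $\Phi$ we have $|v|\ge|l_j|$, so Lemma 3 applies. Here $c=2j$ in cases A and C, and $c=j$ in case B. By (3), the DVs with $v=l_j$ are an open subset of the zero set. Lemma 4 gives (4). ∎

A perturbation of the core introduces a defect into a periodic lattice. The defect can be avoided if the whole nonlinear response may be perturbed. The idea of using field values to distinguish points comes from Ref. [18].

Suppose that $V,g,f$ are real-analytic, and that $V,g$ are periodic under a $\mathcal G$-invariant lattice. Add $\sum_i\xi_ib_i(\mathbf x,s)$ to $N$, where the $b_i$ now run through the products of the powers $s^k$, $k\ge0$, with a basis of real $\mathcal G$-invariant trigonometric polynomials. Scale them so that $\sum_i|b_i|$ converges locally uniformly on $\mathbb C^3$.

**Corollary.** *Theorem 1 also holds for these periodic perturbations.*

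*Proof.* Only Step 1 of Lemma 2 changes. In its applications to Theorem 1, $w$ is square integrable outside every neighborhood of the origin, so $q$ is integrable there. Let $\mathcal W$ be the group generated by $\mathcal G$ and the lattice. Density of trigonometric polynomials turns (5) into

$$\sum_{\sigma\in\mathcal W}q(\sigma\mathbf x)\,|\psi(\sigma\mathbf x)|^{2k}=0\qquad(k\ge0,\ \text{a.e. }\mathbf x).$$

A finite signed measure with compact support and zero moments vanishes. So the sum of $q(\sigma\mathbf x)$ over those $\sigma$ with $|\psi(\sigma\mathbf x)|=|\psi(\mathbf x)|$ is zero.

The function $\psi$ is real-analytic, since it solves an analytic elliptic equation [21]. For almost every $\mathbf x$, these $\sigma$ are therefore exactly the elements that preserve $|\psi|$. They form a group without nontrivial translations, because $\psi\in L^2$. This group is finite and contains $\mathcal C_n$, so it fixes the origin. It is $\mathcal C_{nv}$ in case B, and $\mathcal C_n$ in cases A and C, by (6) for the latter. In each case it leaves $q$ invariant. Hence $q=0$ almost everywhere. ∎

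We now return to perturbations of the core and study the winding number. By (2), off-axis zeros come in rings of $n$ points of equal charge [10]. We determine these charges, and show when the number of rings is finite.

**Theorem 2.** *Let $M$ be a single medium that is smooth on the whole plane. For generic $\xi$, every DV of $M+\xi$ has only isolated zeros, and those off the axis have charge $0$ or $\pm1$. Thus, on any circle centered on the axis that avoids the zeros,*

$$\gamma=v+n(N_+-N_-),\tag{7}$$

*where $N_\pm$ counts the enclosed rings of charge $\pm1$. For all but countably many DVs, $v=m$ and every off-axis zero has nonzero Jacobian. If $V$ is constant outside a disc, every DV has finitely many zeros in the whole plane.*

*Proof.* Apply Lemmas 3 and 4, with $p=0$, to the events in the table. The manifold $Y$ parametrizes the point and, where needed, a direction $\nu$ and a curvature. A *mirror point* is an off-axis point of a mirror line in case B. All other off-axis points are *ordinary*. In rows 2 and 5, $\Gamma$ is a parabola, possibly straight, with its vertex at the point.

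| | Point | Quantities that vanish | $d$ | $c$ | $1+d-c$ |
|---|---|---|---|---|---|
| 1 | ordinary | $\psi,\nabla\psi$ | 2 | 6 | $-3$ |
| 2 | ordinary | derivatives of order $\le2$ along $\Gamma$ | 4 | 6 | $-1$ |
| 3 | mirror | $\psi,\nabla\psi$ | 1 | 3 | $-1$ |
| 4 | mirror | derivatives of order $\le2$ along the line | 1 | 3 | $-1$ |
| 5 | mirror | derivatives of order $\le3$ along $\Gamma$, with the line as axis | 2 | 4 | $-1$ |
| 6 | ordinary | $\psi,\partial_\nu\psi$ | 3 | 4 | $0$ |
| 7 | mirror | $\psi$ and its derivative along, or across, the line | 1 | 2 | $0$ |

Generically, events 1–5 never occur. By rows 1 and 3, at each off-axis zero some real component of $\psi$ has nonzero gradient. Its nodal set is locally a smooth curve that contains all nearby zeros of $\psi$. At a mirror point we may take this component to be even or odd under the reflection. The curve is then the mirror line or a symmetric curve crossing it.

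If the zero were not isolated, $\psi$ would vanish to infinite order along this curve. That would be event 2, 4 or 5. So the zero is isolated. The curve meets a small circle around it only twice, so its charge has modulus at most one. This proves (7).

A zero with vanishing Jacobian is event 6 or 7, and these occur only countably often. Together with Theorem 1, this proves the second assertion.

Finally, let $V=V_\infty$ outside a disc. Put $\kappa^2=V_\infty-\mu>0$ and $H_0=-\Delta+\kappa^2$. Then

$$H_0\psi=h:=(V_\infty-N)\psi .$$

The standard comparison argument gives $\psi=O(e^{-\beta r})$ for every $\beta<\kappa$, and so $h=O(e^{-2\kappa r})$. With $\boldsymbol\omega=(\cos\theta,\sin\theta)$, define the far-field amplitude

$$F(\theta)=\int e^{\kappa\boldsymbol\omega\cdot\mathbf y}h(\mathbf y)\,d\mathbf y .$$

Let $y_\perp$ be the component of $\mathbf y$ along $\partial_\theta\boldsymbol\omega$. For $|\mathbf y|\le r^{1/4}$, the Green function $K_0(\kappa|\mathbf x-\mathbf y|)/2\pi$ of $H_0$ equals

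$$\frac{e^{-\kappa r+\kappa\boldsymbol\omega\cdot\mathbf y}}{\sqrt{8\pi\kappa r}}\left[1-\frac{\kappa^2y_\perp^2-\kappa\boldsymbol\omega\cdot\mathbf y+\frac14}{2\kappa r}+O\!\left(\frac{1+|\mathbf y|^4}{r^2}\right)\right].$$

The region $|\mathbf y|>r^{1/4}$ contributes to $\psi$ less than $e^{-\kappa r}$ times any power of $1/r$. Therefore, uniformly in $\theta$,

$$\psi=\frac{e^{-\kappa r}}{\sqrt{8\pi\kappa r}}\left[F-\frac{F''+F/4}{2\kappa r}+O(r^{-2})\right].$$

Suppose that there are zeros with $r_i\to\infty$ and $\theta_i\to\theta_0$. Then $F(\theta_0)=0$, and

$$F'(\theta_0)(\theta_i-\theta_0)-\frac{F''(\theta_0)}{2\kappa r_i}=O\big((\theta_i-\theta_0)^2+r_i^{-2}\big).$$

So $F'(\theta_0)$ and $F''(\theta_0)$ are linearly dependent over $\mathbb R$.

In an ordinary direction, this event reads $F=F'\cos\alpha+F''\sin\alpha=0$ for some $\alpha$, with $(d,c)=(2,4)$. In a mirror direction, $F$ and $F''$ are real and $F'$ is imaginary, up to a common phase. The event then reads $F=F'=0$ or $F=F''=0$, with $(d,c)=(0,2)$. In each case $1+d-c=-1$. It remains to check that these conditions have independent differentials.

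Fix a rational $\beta>0$ and restrict to $\beta<\kappa<3\beta$; countably many such ranges suffice. Work in $H^2$ and $L^2$ with the weight $e^{\beta\sqrt{1+r^2}}$. There $H_0$ is invertible and $L$ is a compact perturbation of it. The construction of $\mathcal Z$ and Lemma 4 are unchanged, since Lemma 2 imposes no condition at infinity. Moreover, $F$ is smooth in all variables because $\kappa<3\beta$.

A nontrivial real combination of the conditions has the form $\langle E,h\rangle$, where $E$ is symmetric and $H_0E=0$. This $E$ is a finite sum, over distinct directions $\boldsymbol\omega$, of polynomials times $e^{\kappa\boldsymbol\omega\cdot\mathbf y}$. The polynomials are nonzero, because $1$, $y_\perp$ and $\kappa y_\perp^2-\boldsymbol\omega\cdot\mathbf y$ are linearly independent.

If the differential of $\langle E,h\rangle$ vanishes on $\ker\mathcal D$, it equals $\langle w,\mathcal D(\cdot)\rangle$ for some symmetric $w\in e^{\beta r}L^2$. At fixed $\mu$, the variation of $h$ is $(H_0-L)\varphi-S\psi$. Hence $L(w+E)=0$, and $w+E$ satisfies (5). Lemma 2 gives $E=ic\psi-w\in e^{\beta r}L^2$. But $\kappa>\beta$, so $E$ grows faster than this in a narrow cone near one of its directions. This contradiction proves independence.

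Generically, then, the zeros stay in a bounded set. Being isolated, they are finite in number. ∎

## III. Analytical Examples

We now construct self-focusing Kerr media, with $f=0$, that attain the bounds on the central charge.

**Theorem 3.** *Let $j\ge1$ and $R>0$. Put $p=2j-1$ for $\mathcal G=\mathcal C_n$, and $p=j-1$ for $\mathcal G=\mathcal C_{nv}$. There is a $p$-parameter family of smooth media, with $V$ compactly supported and $g$ as close to $-1$ as desired, that has a DV with $v=l_j$ and no other zero in $r\le R$. The same holds after adding to the family any smooth $\mathcal G$-invariant pair that is sufficiently small in $C^{|l_j|}(\mathbb R^2)$.*

*Proof.* Write $l=l_j$, and work in case A or B according to $\mathcal G$. Choose a radial well $V_*\in C_c^\infty$ deep enough that the channel of angular momentum $l$ has a lowest eigenvalue $\mu_*<0$. Its normalized eigenfunction is $\varphi_*=\rho(r)e^{il\theta}$, with $\rho(r)/r^{|l|}$ positive on $[0,\infty)$.

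We can arrange that $\mu_*$ is simple among fields satisfying (2). Channels with $|k|>|l|$ cannot have this eigenvalue, since their centrifugal term is strictly larger. If one of the finitely many other channels has it, with normalized eigenfunction $\varphi_k$, then $|\varphi_k|^2\not\equiv|\varphi_*|^2$ because the orders at the origin differ. A small radial perturbation $U$, with $\int U(|\varphi_k|^2-|\varphi_*|^2)\ne0$ for all these $k$, removes the coincidences.

For every medium near $(V_*,0)$ in $C^{|l|}$, the implicit function theorem gives a unique nearby solution $(\mu,\varphi)$ of (1) with $\int\bar\varphi_*\varphi=1$. It depends smoothly on the medium, with values in $H^{|l|+2}\subset C^{|l|}$. Set

$$\mathbf a=(a_0,\dots,a_{j-1})(\varphi)\in\mathbb R^c ,$$

where $c=2j$ in case A and $c=j$ in case B. In both cases $c=p+1$.

At $(V_*,0)$ we have $\mathbf a=0$. Its differential there has the form $(U,G)\mapsto A(U+G|\varphi_*|^2)$, for a linear map $A$. Radial perturbations preserve the channel $l$, so $A(|\varphi_*|^2)=0$.

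Apply Lemma 3 at this linear medium. The tangent vectors of $\mathcal Z$ are those just constructed, plus multiples of $\varphi_*$, which do not change $\mathbf a$. So there are $\mathcal G$-invariant test functions $W_1,\dots,W_c$ on the core such that $AW_1,\dots,AW_c$ is a basis of $\mathbb R^c$.

Fix a small $\eta>0$ and define

$$V_\tau=V_*+\sum_{i=1}^{p}\tau_iW_i-\epsilon\eta W_c,\qquad g=-1+\eta\,\frac{W_c}{|\varphi_*|^2}.$$

Evaluate $\mathbf a$ for the medium $(V_\tau,sg)$. At $\tau=0$ and $s=\epsilon=0$,

$$\partial_{\tau_i}\mathbf a=AW_i,\qquad\partial_s\mathbf a=\eta AW_c,\qquad\partial_\epsilon\mathbf a=-\eta AW_c .$$

For small $\epsilon>0$, the equation $\mathbf a=0$ therefore has a nondegenerate solution $(\tau,s)$ with $s=\epsilon+O(\epsilon^2)>0$. Then $\psi=\sqrt s\,\varphi$ is a DV of the medium $(V_\tau,g)$. By nondegeneracy, this solution persists under small perturbations of the family.

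Since $\mathbf a=0$, Lemma 1 shows that all derivatives of $\varphi$ of order less than $|l|$ vanish at the origin. Taylor's formula gives

$$|\varphi-\varphi_*|\le C\|\varphi-\varphi_*\|_{C^{|l|}}\,r^{|l|}.$$

For small $\epsilon$ and small perturbations, the right side is less than $|\varphi_*|/2$ on $0<r\le R$. Hence $v=l$, and the disc contains no other zero. ∎

For $j=1$ and $\mathcal G=\mathcal C_{nv}$, no parameter of the medium has to be tuned. Take $n=6$ and conjugate the solutions. We obtain open sets of $\mathcal C_{6v}$ media with DVs having $(m,\gamma)=(-1,5)$ or $(-2,4)$. These are the values of the two numerical solutions in Ref. [10], where the excess winding is carried by six off-axis singularities. In our examples the axis carries all of it, and there is no other singularity in a disc of any prescribed size.

In conclusion, the charge rule holds for all DVs of a generic $\mathcal C_n$ medium. With mirror symmetry, the sharp generic statement is $v\in\{m,m-n\}$. Each further charge in the sequence $m,m-n,m+n,\dots$ requires two more adjustable parameters, or one if mirror symmetry is imposed. These results do not identify which particular media are exceptional, and they do not address stability or the sectors $m=0$ and $m=n/2$.
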